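# A short proof that a finite Kac reservoir approximates a Maxwellian thermostat uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto, Loss, Tossounian and Vaidyanathan proved that a Kac system of $M$ particles coupled to a reservoir of $N$ particles stays within $O(M/N)$ of the thermostated system in the Gabetta–Toscani–Wennberg metric, uniformly in time. We give a short, self-contained proof. It recovers their bound with a smaller constant and removes their fourth-moment and symmetry hypotheses. We also prove their companion $L^2$ theorem and improve its time-uniform rate from $M/\sqrt N$ to the optimal $\sqrt{M/N}$.

## 1. Setting and results

### The model

The system has velocities $v\in\mathbb R^M$ and the reservoir has velocities $w\in\mathbb R^N$. Let $\gamma_n$ be the standard Gaussian density on $\mathbb R^n$. For two coordinates $x,x'$, let $R_{x,x'}$ be the operator that averages a function over all rotations of the $(x,x')$-plane. Write $R_{ij}=R_{v_i,w_j}$.

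The Maxwellian thermostat [5] collides particle $i$ with a fresh Gaussian particle, which is then discarded:
$$B_il(v)=\int_{\mathbb R}R_{i1}(l\otimes\gamma_1)(v,w_1)\,dw_1 .$$
Fix $\lambda_S,\lambda_R\ge0$ and $\mu>0$. With the convention that empty sums contribute zero, set
$$\mathcal L_S=\frac{\lambda_S}{M-1}\sum_{i<j}(R_{v_i,v_j}-I),\qquad \mathcal L_R=\frac{\lambda_R}{N-1}\sum_{i<j}(R_{w_i,w_j}-I),$$
$$\mathcal L=\mathcal L_S+\mathcal L_R+\frac\mu N\sum_{i=1}^M\sum_{j=1}^N(R_{ij}-I),\qquad \widetilde{\mathcal L}=\mathcal L_S+\mu\sum_{i=1}^M(B_i-I).$$
The generators $\mathcal L$ and $\widetilde{\mathcal L}$ are bounded on $L^1(\mathbb R^{M+N})$ and $L^1(\mathbb R^M)$ respectively. Their semigroups preserve probability densities and fix the Gaussian. Given a probability density $l_0$ on $\mathbb R^M$, we compare
$$f_t=e^{t\mathcal L}(l_0\otimes\gamma_N)\qquad\text{and}\qquad \tilde f_t=l_t\otimes\gamma_N,\quad\text{where } l_t=e^{t\widetilde{\mathcal L}}l_0 .$$

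For $f\in L^1(\mathbb R^n)$ put
$$\hat f(z)=\int e^{-\mathrm iz\cdot x}f(x)\,dx,\qquad \|f\|=\sup_{z\ne0}\frac{|\hat f(z)|}{|z|^2}\in[0,\infty].$$
Then $\|f-g\|$ is the Gabetta–Toscani–Wennberg distance [8]. By Taylor's formula it is finite for centred probability densities with finite second moments. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\gamma_{M+N})$.

The paper [1] uses the Gaussian $e^{-\pi|x|^2}$ and the Fourier kernel $e^{-2\pi\mathrm iz\cdot x}$. Multiplying its velocities by $\sqrt{2\pi}$ gives our conventions. Its distance $d_2(f,g)$ becomes $2\pi\|f-g\|$, and its $L^2$ norms are unchanged.

### Known results

Bonetto, Loss, Tossounian and Vaidyanathan [1, Theorem 2] consider a symmetric, centred $l_0$ with finite fourth moment $E_4$. In their units, with $\delta$ the $d_2$ distance from $l_0$ to the Gaussian, their main estimate is
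$$d_2(f_t,\tilde f_t)\le16\sqrt2\,\frac MN\,(1-e^{-\mu t/4})\sqrt{\delta(F_4+\delta)},\qquad F_4=48\pi^4(E_4+1).\tag{1}$$
For $h_0=l_0/\gamma_M\in L^2(\gamma_M)$ they also prove [1, Theorem 1]
$$\Big\|\frac{f_t-\tilde f_t}{\gamma_{M+N}}\Big\|_2\le\frac M{\sqrt N}\,(1-e^{-\mu t/2})\,\|h_0-1\|_2,\tag{2}$$
and they ask whether the dependence on $M$ in (2) is an artifact of the proof.

Their proof of (1) rests on a functional inequality for $C^4$ functions [1, Proposition 5]. It requires the solution of an $N$-dimensional maximization problem (Lemma 6 there) and an interpolation argument with several cases (Lemma 7). Applying it then requires a propagation theorem for fourth moments (Proposition 8).

Bonetto, Loss and Powell [2, Section 3] report that the original proof of this inequality "is too complex and contains a gap". They give a simplified proof of a variant for $C^3$ functions that need not be even. That variant has exponent $1/3$ in place of the exponent $1/2$ needed for (1), and it still requires bounds on derivatives of order above two. They apply it to a three-dimensional model under a fourth-moment hypothesis, and Bonetto and Powell [3] follow the same strategy.

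For the three-dimensional model, Bonetto, Popa, Powell, Chen and Tung [4] obtain an $L^2$ bound whose long-time limit is of order $\sqrt{M/N}$. It retains a transient term of order $M/\sqrt N$.

### What is new

We treat the model of [1] and prove the following.

**Theorem A.** *Let $l_0$ be any probability density on $\mathbb R^M$ with $d=\|l_0-\gamma_M\|<\infty$. Then for all $t\ge0$,*
$$\|f_t-\tilde f_t\|\le\frac{4M}{N}\,(1-e^{-\mu t/4})\,\big(4d+\sqrt d\,\big).$$

Since $\delta=2\pi d$, we have
$$2\pi\cdot4\big(4d+\sqrt d\,\big)=16\sqrt\delta\,\Big(\sqrt\delta+\sqrt{\pi/8}\Big)\le16\sqrt2\,\sqrt{\delta(\pi/8+\delta)}.$$
So Theorem A gives (1) with $F_4$ replaced by the smaller absolute constant $\pi/8$. It needs neither a fourth moment nor symmetry.

**Theorem B.** *Let $l_0$ be a probability density with $h_0=l_0/\gamma_M\in L^2(\gamma_M)$. Then for all $t\ge0$, inequality (2) holds, and so does*
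$$\Big\|\frac{f_t-\tilde f_t}{\gamma_{M+N}}\Big\|_2\le\sqrt{\frac MN\,(1-e^{-\mu t/2})}\;\|h_0-1\|_2 .\tag{3}$$

We keep the standard reduction to a single collision from [1, 2], and reprove it in Step 1. The functional inequality and the moment propagation are replaced by two observations.

- Because a probability density is nonnegative, its distance to the Gaussian already controls the second derivatives of its Fourier transform. The only fourth moment that enters is that of the Gaussian (Step 2).
- The sum over the $N$ reservoir particles splits into a sum with weights of total mass at most one and a sum of Taylor remainders. No maximizer has to be located (Step 3).

## 2. Proof of Theorem A

### Step 1. Reduction to one collision

Define
$$D_il=\sum_{j=1}^N\Big[R_{ij}(l\otimes\gamma_N)-(B_il)\otimes\gamma_N\Big].$$
Differentiating $s\mapsto e^{(t-s)\mathcal L}\tilde f_s$ and using $\mathcal L_R\tilde f_s=0$ gives Duhamel's formula
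$$f_t-\tilde f_t=\frac\mu N\sum_{i=1}^M\int_0^te^{(t-s)\mathcal L}D_il_s\,ds.\tag{4}$$

Rotations commute with the Fourier transform and preserve $|z|$. Hence $\|Rf\|\le\|f\|$ for every rotation average $R$. For $g\in L^1(\mathbb R^M)$ with $\|g\|<\infty$,
$$|\widehat{B_ig}(\xi)|=\Big|\int_0^{2\pi}\hat g(\xi_1,\dots,\xi_i\cos\theta,\dots,\xi_M)\,e^{-\xi_i^2\sin^2\theta/2}\,\frac{d\theta}{2\pi}\Big|\le\|g\|\Big(|\xi|^2-\frac{\xi_i^2}2\Big),$$
so $\|\sum_iB_ig\|\le(M-\frac12)\|g\|$.

Write each generator as $Q-\Lambda I$, where $\Lambda$ is its total collision rate. By the bounds above, $Q$ increases $\|\cdot\|$ by a factor at most $\Lambda$ in the case of $\mathcal L$, and at most $\Lambda-\mu/2$ in the case of $\widetilde{\mathcal L}$. Summing the series for $e^{-\Lambda t}e^{tQ}$ gives
$$\|e^{t\mathcal L}f\|\le\|f\|,\qquad\|l_t-\gamma_M\|\le e^{-\mu t/2}\,\|l_0-\gamma_M\|.\tag{5}$$
Here and below, bounds in $\|\cdot\|$ pass through $L^1$-convergent series and integrals, because $f\mapsto\hat f(z)$ is continuous on $L^1$ for each $z$.

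### Step 2. Positivity controls the second derivative

**Lemma 1.** *Let $p$ be a probability density on $\mathbb R^n$ with $\|p-\gamma_n\|\le d<\infty$, and let $u=\hat p-\hat\gamma_n$. Then $\partial_n^2u$ exists, is continuous, and satisfies*
$$|\partial_n^2u(z)|\le6d+2\sqrt{2d}\,|z| .$$

*Proof.* Put $\rho=p-\gamma_n$. For $a>0$ let $q(x)=2(1-\cos ax_n)/a^2$. Then $q\ge0$ and
$$0\le x_n^2-q\le a^2x_n^4/12 .$$
Multiplication by $q$ is a second difference on the Fourier side. With $e_n$ the last basis vector, the hypothesis $|u(z)|\le d|z|^2$ gives
$$|\widehat{q\rho}(z)|=\frac{|2u(z)-u(z+ae_n)-u(z-ae_n)|}{a^2}\le2d+\frac{4d|z|^2}{a^2}.\tag{6}$$
At $z=0$ this says $|\int q\rho|\le2d$, so $\int qp\le1+2d$. Letting $a\to0$, Fatou's lemma gives $\int x_n^2p\le1+2d$, that is, $\int x_n^2\rho\le2d$. In particular $\partial_n^2u=-\widehat{x_n^2\rho}$ exists and is continuous.

Since $p\ge0$, we have $|\rho|\le p+\gamma_n=\rho+2\gamma_n$. Using $\int x_n^4\gamma_n=3$, we get for every $a>0$
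$$\big|\widehat{x_n^2\rho}(z)-\widehat{q\rho}(z)\big|\le\int(x_n^2-q)(\rho+2\gamma_n)\le2d+2d+\frac{a^2}2 .\tag{7}$$
Adding (6) and (7) yields $|\partial_n^2u(z)|\le6d+4d|z|^2/a^2+a^2/2$. Take the infimum over $a>0$. ∎

### Step 3. The collision error is bounded independently of $N$

**Lemma 2.** *If $l$ is a probability density on $\mathbb R^M$ with $\|l-\gamma_M\|\le d<\infty$, then $\|D_il\|\le4d+\sqrt d$ for every $i$.*

*Proof.* Let $p=R_{i1}(l\otimes\gamma_1)$, a probability density on $\mathbb R^{M+1}$. Since $p-\gamma_{M+1}=R_{i1}\big((l-\gamma_M)\otimes\gamma_1\big)$, we have $\|p-\gamma_{M+1}\|\le d$. Thus Lemma 1 applies to
$$u(\xi,y)=\hat p(\xi,y)-\hat\gamma_{M+1}(\xi,y).$$
This function is radial in $(\xi_i,y)$, so it is even in $y$.

Fix $z=(\xi,\eta)\in\mathbb R^M\times\mathbb R^N$ and put $g_j=e^{-\eta_j^2/2}$. The Fourier transforms at $z$ of $R_{ij}(l\otimes\gamma_N)$ and $(B_il)\otimes\gamma_N$ are, respectively,
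$$\hat p(\xi,\eta_j)\prod_{k\ne j}g_k\qquad\text{and}\qquad\hat p(\xi,0)\prod_kg_k .$$
These two expressions agree when $\hat p$ is replaced by $\hat\gamma_{M+1}$. In their difference we may therefore replace $\hat p$ by $u$. Writing $1=(1-g_j)+g_j$ in the first expression gives
$$\widehat{D_il}(z)=\sum_{j=1}^Nu(\xi,\eta_j)\,(1-g_j)\prod_{k\ne j}g_k\;+\;e^{-|\eta|^2/2}\sum_{j=1}^N\big[u(\xi,\eta_j)-u(\xi,0)\big].\tag{8}$$

The weights $(1-g_j)\prod_{k\neq j}g_k$ are among the nonnegative terms in the expansion of $\prod_k\big((1-g_k)+g_k\big)=1$, so their sum is at most $1$. Since $|u(\xi,\eta_j)|\le d|z|^2$, the first term of (8) has modulus at most $d|z|^2$.

By evenness, $\partial_yu(\xi,0)=0$. Taylor's formula and Lemma 1 then give
$$|u(\xi,\eta_j)-u(\xi,0)|\le\eta_j^2\big(3d+\sqrt{2d}\,|z|\big).$$
Since $|\eta|e^{-|\eta|^2/2}\le e^{-1/2}<1/\sqrt2$, the second term of (8) has modulus at most
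$$e^{-|\eta|^2/2}|\eta|^2\big(3d+\sqrt{2d}\,|z|\big)\le\big(3d+\sqrt d\,\big)|z|^2 .$$
Adding the two bounds proves the lemma. ∎

### Conclusion

Let $d=\|l_0-\gamma_M\|$. By (5) and Lemma 2,
$$\|e^{(t-s)\mathcal L}D_il_s\|\le4de^{-\mu s/2}+\sqrt d\,e^{-\mu s/4}\le\big(4d+\sqrt d\,\big)e^{-\mu s/4}.$$
Inserting this in (4) gives
$$\|f_t-\tilde f_t\|\le\frac{\mu M}N\big(4d+\sqrt d\,\big)\int_0^te^{-\mu s/4}\,ds=\frac{4M}N\,(1-e^{-\mu t/4})\big(4d+\sqrt d\,\big).$$
This proves Theorem A, and with it (1). ∎

## 3. Proof of Theorem B

The proof of (2) condenses the argument of [1]. The new point, which gives (3), is to bound the collision error by the dissipation of the thermostated evolution.

**The thermostat in $L^2$.** Each rotation average commutes with division by the Gaussian and is an orthogonal projection in $L^2(\gamma_{M+N})$. Hence $\mathcal L_S\le0$, and $e^{t\mathcal L}$ is a contraction on this space. Also $B_i(\gamma_Mh)=\gamma_MT_ih$, where
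$$T_ih(v)=\int (R_{i1}h)(v,w_1)\,\gamma_1(w_1)\,dw_1 .$$
On the generating function of the Hermite polynomials $H_n$, a Gaussian integral gives
$$T_i\,e^{bv_i-b^2/2}=\int_0^{2\pi}e^{(b\cos\theta)v_i-(b\cos\theta)^2/2}\,\frac{d\theta}{2\pi}.$$
So, as in [5], $T_i$ multiplies $\prod_kH_{n_k}(v_k)$ by the mean of $\cos^{n_i}\theta$. This mean equals $1$ if $n_i=0$ and lies in $[0,\frac12]$ otherwise. With $A=\sum_i(I-T_i)$, it follows that on $L^2(\gamma_M)$,
$$T_i-T_i^2\le\tfrac14I,\qquad\sum_i(T_i-T_i^2)\le\tfrac12A,\qquad A\ge\tfrac12I\ \text{ on }\{1\}^\perp.\tag{9}$$

Let $\varphi_s=l_s/\gamma_M-1$ and $Y(s)=\|\varphi_s\|_2^2$. Then $\varphi_s\perp1$ and $\partial_s\varphi_s=(\mathcal L_S-\mu A)\varphi_s$, so
$$-Y'\ge2\mu\langle\varphi_s,A\varphi_s\rangle\ge\mu Y.\tag{10}$$

**The collision error is a variance.** We have
$$D_il_s/\gamma_{M+N}=\sum_{j=1}^N(R_{ij}\varphi_s-T_i\varphi_s).$$
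Under $\gamma_{M+N}$ and conditionally on $v$, the summands are independent, identically distributed and centred. Moreover $\|R_{ij}\varphi_s\|_2^2=\langle\varphi_s,R_{ij}\varphi_s\rangle=\langle\varphi_s,T_i\varphi_s\rangle$. The sum therefore has squared norm $N\langle\varphi_s,(T_i-T_i^2)\varphi_s\rangle$. By (4),
$$X:=\Big\|\frac{f_t-\tilde f_t}{\gamma_{M+N}}\Big\|_2\le\frac\mu{\sqrt N}\int_0^t\sum_{i=1}^M\langle\varphi_s,(T_i-T_i^2)\varphi_s\rangle^{1/2}\,ds.\tag{11}$$

**Proof of (2).** By (9) and (10), the integrand in (11) is at most $\frac M2e^{-\mu s/2}\sqrt{Y(0)}$. Integrating gives (2).

**Proof of (3).** By Cauchy–Schwarz in $i$, together with (9) and (10), the integrand is also at most
$$\Big(\frac M2\langle\varphi_s,A\varphi_s\rangle\Big)^{1/2}\le\Big(\frac{-MY'(s)}{4\mu}\Big)^{1/2}.$$
Cauchy–Schwarz in $s$ now gives
$$X^2\le\frac{\mu M}{4N}\int_0^te^{-\mu s/2}\,ds\int_0^te^{\mu s/2}\big(-Y'(s)\big)\,ds .$$
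The first integral equals $\frac2\mu(1-e^{-\mu t/2})$. By (10), $-e^{\mu s/2}Y'\le-2(e^{\mu s/2}Y)'$, so the second is at most $2Y(0)$. This proves (3). ∎

**Sharpness of (3).** Take $h_0=|v|^2/M$, so that $\|h_0-1\|_2^2=2/M$. Let $\mathcal E=|v|^2+|w|^2-M-N$, so that $\|\mathcal E\|_2^2=2(M+N)$. Conservation of energy gives $\int\mathcal Ef_t=2$ for all $t$, whereas $\int\mathcal E\tilde f_t\to0$ by (10). Hence
$$\liminf_{t\to\infty}X\ge\frac2{\|\mathcal E\|_2}=\sqrt{\frac M{M+N}}\;\|h_0-1\|_2 .$$
The time-uniform factor $\sqrt{M/N}$ is thus asymptotically optimal as $M/N\to0$, including its constant.

## 4. Sources of the ideas

Formula (4) is the integral form of the series expansion in [1], and Duhamel's formula is used in this way in [3, 4]. The contraction estimates (5) are those of [1, Lemma 4]; see also [6]. The variance identity behind (11) is [1, Lemma 3]. All of these are proved above.

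Lemma 1 combines two classical devices. One is to compare a derivative with a difference quotient and optimize the step, as in the Landau–Kolmogorov inequalities. The other is to use the signs of $1-\cos x$ and $\cos x-1+x^2/2$ to read second-moment information from a characteristic function, as in Feller's proof that Lindeberg's condition is necessary [7, Chapter XV].
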